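\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vx}{{\bf x}}
\newcommand{\vt}{{\bf t}}
\newcommand{\vu}{{\bf u}}
\newcommand{\va}{{\bf a}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newcommand{\pr}{\textup{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Va}{\textup{Var}(q)}
\newcommand{\re}{\textup{Re}\,}
\newcommand{\im}{\textup{Im}\,}
\newcommand{\mq}{\mu_{q;\va}}
\newcommand{\Ar}{\mathcal{A}_r(q)}

\begin{document}

\title[The prime number race with any number of contestants]{Gaussian approximation and large deviations in the Shanks--R\'enyi prime number race with any number of contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

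\begin{abstract}
Assume the Generalized Riemann Hypothesis and the Linear Independence Hypothesis, and let $\mq$ be the limiting distribution of the prime number race between $r$ residue classes modulo $q$. For fixed $r$, Lamzouri proved that the tail $\mq(\|\vx\|>V)$ approaches a Gaussian tail at the rate $1/\log^2q$, and he gave upper and lower bounds for large $V$. We find the exact rate of convergence for every $2\leq r\leq\phi(q)$, for both the absolute and the relative error, and hence the exact range of $V$ in which the two tails are asymptotically equal. We then obtain explicit asymptotic formulas for the logarithm of the tail for all larger $V$, again for every $r$. These are governed ultimately by an extremal problem for the $L^1$ norm of a character sum.
\end{abstract}

\maketitle

\section{Introduction}

For $q\geq3$ and $2\leq r\leq\phi(q)$, let $\Ar$ be the set of $r$-tuples $\va=(a_1,\dots,a_r)$ of distinct reduced residues modulo $q$. The Shanks--R\'enyi race is the problem of comparing the functions $\pi(x;q,a_j)$ as $x$ varies. M.~Rubinstein and P.~Sarnak \cite{RS} studied it under the Generalized Riemann Hypothesis GRH and the hypothesis LI that the non-negative ordinates of the non-trivial zeros of the $L$-functions modulo $q$, listed with multiplicity, are linearly independent over $\mathbb{Q}$. They showed that the vector with coordinates
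$$\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a_j)-\pi(x)\big)\qquad(1\leq j\leq r)$$
then has a limiting logarithmic distribution $\mq$, which is the law of $X=(X_1,\dots,X_r)$, where
$$X_j=-C_q(a_j)+\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{2\re(\chi(a_j)U(\gamma_\chi))}{\sqrt{\frac14+\gamma_\chi^2}}.$$
Here $\gamma_\chi$ runs over the ordinates of the non-trivial zeros of $L(s,\chi)$, the $U(\gamma_\chi)$ are independent and uniform on the unit circle, and $C_q(a)+1$ is the number of square roots of $a$ modulo $q$, so that $C_q(a)\ll_\epsilon q^\epsilon$. Each $X_j$ has variance
$$\Va=\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2}\sim\phi(q)\log q.$$

Write $\|\vx\|$ for the Euclidean norm and $|\vx|_\infty$ for the maximum norm, and let
$$T_r(y)=(2\pi)^{-r/2}\int_{\|\vx\|^2>y}e^{-\|\vx\|^2/2}d\vx.$$
Sharpening a central limit theorem of \cite{RS}, Y.~Lamzouri \cite[Theorem 1]{La1} proved that for fixed $r$
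\begin{equation}\label{Lam}
\mq\left(\|\vx\|>\lambda\sqrt{\Va}\right)=T_r(\lambda^2)+O_r\left(\frac1{\log^2q}\right)\qquad\left(0<\lambda\leq\sqrt{\log\log q}\right),
\end{equation}
and that the error term is best possible. Races in which $r$ grows with $q$ were subsequently studied by Lamzouri \cite{La2}, by A.~J.~Harper and Lamzouri \cite{HL}, and by K.~Ford, Harper and Lamzouri \cite{FHL}. These papers use Gaussian approximations to estimate the densities of orderings, and \cite{FHL} shows that independent Gaussians can predict these densities very badly once $r/\log q\to\infty$. We show that for the norm there is no such breakdown, and we determine the size of the error for every $r$. Put
\begin{equation}\label{delta}
\delta(q,r)=\frac1{\log^2q}\Bigg(1+\max_{\substack{d\mid q\\ d\leq r}}\sum_{p\mid d}\frac{\log^2p}{p}\Bigg)+\frac{r}{\phi(q)\log q}.
\end{equation}

\begin{Thm}\label{T1}
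Assume GRH and LI. Let $q$ be large and $2\leq r\leq\phi(q)$. Then
\begin{equation}\label{abs}
\max_{\va\in\Ar}\ \sup_{\lambda>0}\left|\mq\left(\|\vx\|>\lambda\sqrt{\Va}\right)-T_r(\lambda^2)\right|\asymp\delta(q,r).
\end{equation}
Furthermore, let $z=1+\max(0,\lambda^2-r)/\sqrt r$. There is a constant $c_0>0$ such that, if $\delta(q,r)z^2\leq c_0$, then
\begin{equation}\label{rel}
\max_{\va\in\Ar}\left|\frac{\mq\big(\|\vx\|>\lambda\sqrt{\Va}\big)}{T_r(\lambda^2)}-1\right|\ll\delta(q,r)z^2,
\end{equation}
and $\ll$ may be replaced by $\asymp$ if in addition $z\geq4$. All the constants are absolute.
\end{Thm}

The error in \eqref{abs} is thus always $O(1/\log q)$, and this order is attained when $r\asymp\phi(q)$. For prime $q$ the rate $1/\log^2q$ persists exactly as long as $r\ll q/\log q$. If $q$ is a primorial and $r\leq\phi(q)/\log q$, the rate is $(\log\log3r)^2/\log^2q$. By \eqref{rel}, the two tails are asymptotically equal, uniformly in $\va$ and in $\lambda^2\leq r+R$, if and only if $R=o(\sqrt{r/\delta(q,r)})$. For fixed $r$ this is the range $\lambda=o(\sqrt{\log q})$.

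We turn to larger deviations. For fixed $r$ and $\sqrt{\phi(q)\log q}\ll V\ll\phi(q)\log q$, Lamzouri \cite[Theorem 2]{La1} used the inequalities of H.~L.~Montgomery and A.~M.~Odlyzko \cite{MO} to bound $\mq(\|\vx\|>V)$ above and below by expressions $\exp(-cV^2/(\phi(q)\log q))$, with different constants $c$ depending on $r$. We obtain the asymptotic value of the exponent for all $r$. With $I_0$ the modified Bessel function, let
$$F(s)=\frac1{2\pi}\int_0^\infty\log I_0\Bigg(\frac{2s}{\sqrt{\frac14+t^2}}\Bigg)dt,\qquad F^*(v)=\sup_{s\geq0}\,\big(sv-F(s)\big).$$

\begin{Thm}\label{T2}
Assume GRH and LI. Let $q\to\infty$, and write $V=\lambda\sqrt{\Va}=v\phi(q)\log q$. The following hold uniformly for $2\leq r\leq\phi(q)$ and $\va\in\Ar$.

\textup{(i)} If $(\lambda^2-r)/\sqrt r\to\infty$ and $v\to0$, then
$$-\log\mq(\|\vx\|>V)\sim\frac12\left(\lambda^2-r-r\log\frac{\lambda^2}r\right).$$

\textup{(ii)} If $v\asymp1$, then $-\log\mq(\|\vx\|>V)\sim F^*(v)\,\phi(q)\log q$.
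\end{Thm}

When $r=\phi(q)$, the variable $\|X-\ex X\|^2/\phi(q)$ is the model for the variance of primes in progressions studied by D.~Fiorilli \cite{Fi}. He bounded the probability of a small relative deviation $\epsilon$ from the mean on both sides by expressions $\exp(-c\epsilon^2\phi(q))$. For the upper tail, \eqref{centred} below gives the sharp constant $c=1/4+o(1)$ as $\epsilon\to0$ with $\epsilon^2\phi(q)\to\infty$.

For $v\to\infty$, the estimates of \cite[Theorem 3 and (1.7)]{La1} for the Euclidean norm contain unspecified constants in the second exponent. An asymptotic formula for the logarithm of the tail is obtained there only for the maximum norm, and only when $V/(\phi(q)\log^2q)\to\infty$ \cite[Theorem 4]{La1}. We prove one formula which covers both norms and the entire range. Define
$$\beta=\log q-\sum_{p\mid q}\frac{\log p}{p-1},\qquad A_0=1+\int_0^1\frac{\log I_0(t)}{t^2}dt+\int_1^\infty\frac{\log I_0(t)-t}{t^2}dt,$$
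and, for $\vu\in\R^r$,
$$P_\vu(\chi)=\sum_{j=1}^ru_j\chi(a_j),\qquad M(\vu)=\sum_{\chi\neq\chi_0}|P_\vu(\chi)|,\qquad M=\max_{\|\vu\|=1}M(\vu).$$
We shall see that $\phi(q)-1<M\leq\sqrt{\phi(q)(\phi(q)-1)}$.

\begin{Thm}\label{T3}
Assume GRH and LI. Let $q$ and $V/(\phi(q)\log q)$ be large. Uniformly for $2\leq r\leq\phi(q)$ and $\va\in\Ar$, we have
$$-\log\mq(\|\vx\|>V)=MWe^{W-\beta-A_0}\left(1+O\left(\frac{\log\log q}{\sqrt{\log q}}+\frac{\phi(q)\log q}V\right)\right),$$
where
$$W=\sqrt{(\beta-\log8\pi)^2+\frac{2\pi V}M}.$$
The same formula holds for $\mq(|\vx|_\infty>V)$, with $M$ replaced throughout by $\phi(q)-1$.
\end{Thm}

This reveals a further transition. By Theorem \ref{T3} and Lemma \ref{LM} below, in this range the logarithms of the tails for the two norms are asymptotically equal precisely when $V=o(\phi(q)^5)$ if $r$ is fixed, and precisely when $V=o(\phi(q)^3)$ if $r=\phi(q)$.

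Finally, we treat a fixed modulus, which is the setting in which Rubinstein and Sarnak first bounded the tail. With the convention $0\log0=0$, and with $q_\chi$ the conductor of $\chi$, put
$$D(\vu)=\sum_{\chi\neq\chi_0}|P_\vu(\chi)|\log\big(q_\chi|P_\vu(\chi)|\big),\qquad\beta_\va=\frac1M\max\{D(\vu):\|\vu\|=1,\ M(\vu)=M\}.$$

\begin{Thm}\label{T4}
Assume GRH and LI. Fix $q\geq3$, $2\leq r\leq\phi(q)$ and $\va\in\Ar$. As $V\to\infty$,
$$-\log\mq(\|\vx\|>V)\sim e^{-A_0-\beta_\va}\sqrt{2\pi MV}\exp\left(\sqrt{2\pi V/M}\right).$$
\end{Thm}

In one dimension, formulas of this type are due to W.~Monach \cite{Mo} for the prime number theorem, to C.~Myerscough \cite{My} for the difference of two counting functions to a fixed modulus, and to A.~Granville and Lamzouri \cite{GL} for general weighted sums of random variables. An analogue of $\beta_\va$ occurs in \cite{My}, where one also finds the value $A_0\approx-0.08933$. The additional issue here is the optimization over all directions, uniformly in $q$ and $r$ in the case of Theorem \ref{T3}. Note that outside the range of Theorem \ref{T1} our formulas concern the logarithm of the tail; we do not claim an asymptotic formula for the tail itself.

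\section{The covariance matrix and the Laplace transform of $\mq$}

We assume GRH and LI from now on, and write $N=\phi(q)$ and $\ell=\log q$. We denote the two terms of \eqref{delta} by $\delta_1$ and $\delta_2$, and their sum by $\delta$. The letters $c,C$ stand for positive absolute constants, which may vary. The modulus is large, except in the proof of Theorem \ref{T4}.

Let $Y=X-\ex X$. For $\vt\in\R^r$ we have $\sum_{\chi}|P_\vt(\chi)|^2=N\|\vt\|^2$ by orthogonality. Pairing $\chi$ with $\overline\chi$, we also have
\begin{equation}\label{K}
K(\vt):=\log\ex e^{\langle\vt,Y\rangle}=\sum_{\chi\neq\chi_0}k_\chi(|P_\vt(\chi)|),\qquad k_\chi(s):=\frac12\sum_{\gamma_\chi}\log I_0\Bigg(\frac{2s}{\sqrt{\frac14+\gamma_\chi^2}}\Bigg).
\end{equation}
Similarly, the variance of $\langle\vt,Y\rangle$ is $\sum_{\chi\neq\chi_0}b_\chi|P_\vt(\chi)|^2$, where $b_\chi=\sum_{\gamma_\chi}(\frac14+\gamma_\chi^2)^{-1}$.

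\begin{lem}\label{Lzeros}
For all $q\geq3$, $\chi\neq\chi_0$ and $\alpha\geq1/2$,
\begin{equation}\label{poisson}
\sum_{\gamma_\chi}\frac{\alpha}{\alpha^2+\gamma_\chi^2}=\frac12\log\frac{q_\chi\alpha}{2\pi}+O\left(\frac{\log\ell}\alpha\right).
\end{equation}
Moreover, $\sum_{\chi\neq\chi_0}(b_\chi-\log q_\chi)^2\ll N$.
\end{lem}

\begin{proof}
Let $\sigma=\alpha+1/2$, and let $\chi^*$ be the primitive character inducing $\chi$. By the Hadamard factorization \cite[Chapter 12]{Da} and Stirling's formula, the sum in \eqref{poisson} equals
$$\frac12\log\frac{q_\chi\alpha}{2\pi}+\re\frac{L'}L(\sigma,\chi^*)+O(1/\alpha).$$
For $\sigma\geq2$ the middle term is $O(2^{-\sigma})$. For $1\leq\sigma\leq2$, the GRH bound $\sum_{n\leq x}\Lambda(n)\chi^*(n)\ll\sqrt x\log^2(qx)$ and partial summation give
$$-\frac{L'}L(\sigma,\chi^*)=\sum_{p\leq\ell^4}\frac{\chi^*(p)\log p}{p^\sigma}+O(1)\ll\log\ell.$$
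This proves \eqref{poisson}. Now take $\sigma=1$. By orthogonality, the primes $p\nmid q$ contribute $O(1)$ to the last sum in mean square. If $p\mid q$, then $\chi^*(p)\neq0$ for a proportion at most $1/(p-1)$ of the characters. By Minkowski's inequality, these primes contribute at most $\sum_p\log p/(p\sqrt{p-1})\ll1$ to the root mean square.
\end{proof}

Let $\xi=Y/\sqrt{\Va}$, let $\Sigma$ be the covariance matrix of $\xi$, and let $1+\epsilon_1,\dots,1+\epsilon_r$ be its eigenvalues. Then $\epsilon_j\geq-1$ and $\sum\epsilon_j=0$. Put
$$\Delta_1=\frac1r\sum_j\epsilon_j^2=\frac1r\sum_{j\neq k}\Sigma_{jk}^2.$$
The individual correlations were evaluated in \cite{FiM} and \cite{La3}, and the idea of exploiting their smallness on average comes from \cite{HL}. We need the exact maximal order of their mean square.

\begin{lem}\label{Lcov}
We have $\beta=\ell+O(\log\ell)$, $\Va=N\beta+O(N)$, and
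\begin{equation}\label{cond}
\sum_{\chi\bmod q}(\log q_\chi-\beta)=0,\qquad\sum_{\chi\bmod q}(\log q_\chi-\beta)^2\ll N\log^2\ell.
\end{equation}
Moreover, $\max_j\epsilon_j\ll(\log\ell)/\ell$, and
$$\max_{\va\in\Ar}\Delta_1\asymp\delta_1\ll\frac{\log^2\ell}{\ell^2},\qquad\min_{\va\in\Ar}\Delta_1\ll\frac{r\log^2\ell}{N\ell^2}.$$
\end{lem}

\begin{proof}
For $n\mid q$, let $H_n$ be the group of reduced residues congruent to $1$ modulo $q/n$. Its order $\phi(q)/\phi(q/n)$ lies between $\phi(n)$ and $n$, and $\chi$ is trivial on $H_n$ exactly when $n\mid q/q_\chi$. Hence
$$\frac1N\sum_{\chi\bmod q}\chi(a)\log\frac q{q_\chi}=\sum_{n\mid q}\frac{\Lambda(n)}{|H_n|}1_{H_n}(a).$$
At $a=1$ the right side is $\sum_{p\mid q}\log p/(p-1)\ll\log\ell$. Let $h(a)$ be the contribution of prime values of $n$. Groups $H_n$ belonging to powers of different primes intersect trivially. Therefore
$$\sum_{a\neq1}h(a)^2\leq\sum_{p\mid q}\frac{\log^2p}{p-1}\ll\log^2\ell,$$
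while the corresponding sum of squares for the higher prime powers is at most
$$\sum_p\log^2p\,\Big(\sum_{k\geq2}\phi(p^k)^{-1/2}\Big)^2\ll1.$$
Parseval's identity now gives \eqref{cond}. Together with Lemma \ref{Lzeros}, it also gives the estimate for $\Va$, and
\begin{equation}\label{Bh}
\sum_{a\neq1}\big(B(a)+h(a)\big)^2\ll1,\qquad\text{where }B(a)=\frac1N\sum_{\chi\neq\chi_0}b_\chi\chi(a).
\end{equation}
The bound for $\max\epsilon_j$ follows from $b_\chi\leq\ell+O(\log\ell)$ and the formula for the variance of $\langle\vt,Y\rangle$.

Since $\Sigma_{jk}=B(a_j/a_k)/B(1)$ and $B(1)\sim\ell$, the average of $\Delta_1$ over $\Ar$ is $\frac{r-1}{N-1}\sum_{a\neq1}B(a)^2/B(1)^2$. This gives the bound for the minimum.

For the maximum, let $A=\{a_1,\dots,a_r\}$ and $n_p(a)=|A\cap aH_p|$, and let $\Omega$ be the maximum over $d$ in \eqref{delta}. By \eqref{Bh} and the triangle inequality,
$$B(1)\sqrt{\Delta_1}=\sqrt{S}+O(1),\qquad S:=\frac1r\sum_{j\neq k}h(a_j/a_k)^2=\sum_{p\mid q}\frac{\log^2p}{|H_p|^2}\cdot\frac1r\sum_{a\in A}(n_p(a)-1).$$
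By concavity, $(n-1)/(p-1)\leq\log n/\log p$ for $1\leq n\leq p$. Thus
$$S\leq\sum_{p\mid q}\frac{\log p}{p-1}\,x_p,\qquad x_p:=\frac1r\sum_{a\in A}\log n_p(a)\in[0,\log p].$$
We claim that $\sum_px_p\leq\log r$; this is a form of Han's inequality \cite[Chapter 4]{BLM}. Indeed, split a uniformly random element of $A$ into its components modulo the prime powers exactly dividing $q$. The conditional entropy of the $p$-component given all the others is at least $x_p$, and by the chain rule these conditional entropies add up to at most $\log r$. As $\log p/(p-1)$ is decreasing, our bound for $S$ is largest when $x_p=\log p$ for an initial segment of the primes dividing $q$, with product at most $r$, and at most one further $x_p$ is non-zero. Hence $S\ll1+\Omega$, and $\Delta_1\ll\delta_1$.

Conversely, let $d$ attain the maximum $\Omega$. The group $\prod_{p\mid d}H_p$ has order at most $r$, so we may choose $A$ with at least half of its elements lying in complete cosets of this group. Then $S\geq c\Omega-O(1)$, which gives $\Delta_1\gg\delta_1$ if $\Omega$ exceeds a large constant. Otherwise, let $A$ contain $\lfloor r/2\rfloor$ pairs $\pm a$. Then $\Delta_1\gg\ell^{-2}$, by the known bound $|B(-1)|\gg1$ (see \cite[Proposition 5.1]{La3}, or \cite[Section 3]{La1}).
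\end{proof}

Recall that $I_0(x)=\prod_n(1+x^2/j_n^2)$, where the $j_n$ are the positive zeros of $J_0$. For $x\geq0$ the function $\log I_0(x)$ has first derivative in $[0,1]$ and second derivative in $(0,1]$, and is at most $\min(x,x^2/4)$. It equals $x+O(\log3x)$ for $x\geq1$. The product shows that $\log I_0(\sqrt x)$ is concave. Consequently $F''$ is positive and continuous, $F(\sqrt x)$ is concave, and $F(s)\sim s^2/2$ as $s\to0$. Put
$$c_1=A_0-1-\log\pi,\qquad c_2=A_0-1+\log8.$$

\begin{lem}\label{Lk}
For all $q\geq3$, $\chi\neq\chi_0$ and $s>0$ we have
\begin{align}
k_\chi(s)&=F(s)\log q_\chi+O(s^2\log\ell),\label{ksmall}\\
k_\chi(s)&=\frac s{2\pi}\left(\log^2s+2(\log q_\chi+c_1)\log s+2c_2\log q_\chi\right)+O(s\log\ell+\ell\sqrt s).\label{klarge}
\end{align}
Also $F(s)=\frac s\pi(\log s+c_2)+O(\sqrt s)$.
\end{lem}

\begin{proof}
With $\alpha_n^2=1/4+4s^2/j_n^2$, the product formula gives
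$$g_s(t):=\log I_0\Bigg(\frac{2s}{\sqrt{\frac14+t^2}}\Bigg)=\sum_n\int_{1/2}^{\alpha_n}\frac{2\alpha}{\alpha^2+t^2}d\alpha.$$
The main term of \eqref{poisson} equals $\frac1{2\pi}\int_0^\infty\frac{2\alpha}{\alpha^2+t^2}\log\frac{q_\chi t}{2\pi}dt$, and $\sum_n\log2\alpha_n=\frac12\log I_0(4s)$. Hence
$$k_\chi(s)=F(s)\log q_\chi+\frac1{2\pi}\int_0^\infty g_s(t)\log\frac t{2\pi}dt+O\big(\min(s,s^2)\log\ell\big).$$
The integral is $O(s^2)$, which proves \eqref{ksmall}.

The other two assertions are trivial for $s\leq1$, so let $s>1$ and $t_0=s^{1/3}$. For $t\leq t_0$ we have $g_s(t)=2s(\frac14+t^2)^{-1/2}+O(\log3s)$, and for $t\geq1$ we have $g_s(t)=\log I_0(2s/t)+O(s/t^3)$. Therefore
$$2\pi F(s)=2s\log4t_0+2s\int_0^{2s/t_0}\frac{\log I_0(x)}{x^2}dx+O(\sqrt s)=2s(\log8s+A_0-1)+O(\sqrt s).$$
In the same way,
\begin{align*}
\int_0^\infty g_s(t)\log\frac t{2\pi}dt&=2s\int_0^{2s}\frac{\log I_0(x)}{x^2}\log\frac s{\pi x}dx+O(s)\\
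&=s\log^2(s/\pi)+2(A_0-1)s\log s+O(s).
\end{align*}
These two estimates give \eqref{klarge}.
\end{proof}

We also need the Laplace transform of $\|\xi\|^2$. A sum or product over $\gamma$, with no subscript, will run over all pairs $(\chi,\gamma_\chi)$ with $\chi\neq\chi_0$ and $\gamma=\gamma_\chi>0$. For such a pair, and $\vt\in\mathbb{C}^r$, set
$$\kappa_\gamma=\frac1{\Va(\frac14+\gamma^2)},\qquad\omega_\gamma(\vt)=\kappa_\gamma P_\vt(\chi)P_\vt(\overline\chi).$$
For real $\vt,\vt'$ we have
\begin{equation}\label{omega}
\sum_\gamma\omega_\gamma(\vt)=\tfrac12\langle\vt,\Sigma\vt\rangle\leq\|\vt\|^2,\qquad|\omega_\gamma(\vt+i\vt')|\leq\omega_\gamma(\vt)+\omega_\gamma(\vt').
\end{equation}
Furthermore,
\begin{equation}\label{kappa}
\sum_\gamma\kappa_\gamma=\frac12,\qquad\kappa_\gamma\leq\frac4{\Va}\leq\frac1r,\qquad\sum_\gamma\kappa_\gamma^2\asymp\frac1{N\ell}.
\end{equation}
For the last lower bound, use $(\frac14+\gamma^2)^{-2}\geq(\frac14+\gamma^2)^{-1}-(1+\gamma^2)^{-1}$ and \eqref{poisson} with $\alpha=\frac12$ and $\alpha=1$.

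The entire function $\mathcal{B}(\zeta)=e^{-\zeta}I_0(2\sqrt\zeta)$ satisfies
\begin{equation}\label{B}
\log\mathcal{B}(\zeta)=-\frac{\zeta^2}4+O(|\zeta|^3)\quad(|\zeta|\leq\tfrac12),\qquad\log|\mathcal{B}(\zeta)|\leq C\min(|\zeta|,|\zeta|^2)\quad(\zeta\in\mathbb{C}),
\end{equation}
and $-C\zeta^2\leq\log\mathcal{B}(\zeta)\leq0$ for $\zeta\geq0$. Throughout, $\vg$ is a standard Gaussian vector in $\R^r$.

\begin{lem}\label{LHS}
Suppose that $0\leq w<1/\|\Sigma\|$, or that $w\in\mathbb{C}$ and $|w|\leq c$. Put $\vh=(I-w\Sigma)^{-1/2}\vg$ and $\Pi=\prod_\gamma\mathcal{B}(w\omega_\gamma(\vh))$. Then
$$\ex e^{w\|\xi\|^2/2}=\det(I-w\Sigma)^{-1/2}\,\ex\Pi.$$
\end{lem}

\begin{proof}
For real $w\geq0$ we use the classical Gaussian linearization $e^{w\|\xi\|^2/2}=\ex_\vg e^{\sqrt w\langle\vg,\xi\rangle}$. Averaging first over $\xi$ gives
$$\ex e^{w\|\xi\|^2/2}=\ex\Big(e^{w\langle\vg,\Sigma\vg\rangle/2}\prod_\gamma\mathcal{B}(w\omega_\gamma(\vg))\Big),$$
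and a linear change of variables gives the identity. For complex $|w|\leq c$, \eqref{omega} and \eqref{B} show that $|\Pi|\leq e^{\|\vg\|^2/4}$. Both sides are therefore analytic in this disc, and the identity extends to it.
\end{proof}

The mean of $X$ is removed by the following estimate.

\begin{lem}\label{Lshift}
Let $Q=\|X\|^2/\Va$. For every $z\geq1$,
$$\pr\left(\big|Q-\|\xi\|^2\big|>z\sqrt r\,q^{-1/4}\right)\leq2\exp(-z^2q^{1/3}).$$
\end{lem}

\begin{proof}
We have $Q-\|\xi\|^2=\|{\bf m}\|^2+2\langle{\bf m},\xi\rangle$, where ${\bf m}=\ex X/\sqrt{\Va}$ satisfies $\|{\bf m}\|^2\leq rq^{-9/10}\leq\sqrt r\,q^{-2/5}$. By \eqref{omega}, $\ex e^{t\langle{\bf m},\xi\rangle}\leq e^{t^2\|{\bf m}\|^2}$ for real $t$. Hence $|\langle{\bf m},\xi\rangle|$ exceeds $z\sqrt r\,q^{-1/4}/4$ with probability at most $2\exp(-z^2q^{2/5}/64)$.
\end{proof}

\section{The Gaussian range: Proof of Theorem 1}

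Write $y=\lambda^2$ and $T=T_r$, and let $f(y)=y^{r/2-1}e^{-y/2}/(2^{r/2}\Gamma(r/2))$ be the chi-square density. Recall that $z=1+\max(0,y-r)/\sqrt r$. Define
$$G(y)=\frac{y-r-2}{2(r+2)}\,yf(y),\qquad\Delta_2=\frac1r\sum_\gamma\ex\,\omega_\gamma(\vg)^2,\qquad\Delta=\Delta_1-\Delta_2.$$
Since $r^2\leq\ex|P_\vg(\chi)|^4\leq3r^2$, it follows from \eqref{kappa} that $\Delta_2\asymp\delta_2$ for every $\va$. Theorem \ref{T1} is a consequence of the following expansion.

\begin{thm}\label{Texp}
If $\delta z^2$ is smaller than a suitable absolute constant, then for all $\va\in\Ar$
\begin{equation}\label{exp}
\pr(Q>y)=T(y)+\Delta G(y)+O\left((\delta z^2)^{3/2}T(y)\right).
\end{equation}
\end{thm}

For fixed $r$, the term $\Delta_1G(y)$ agrees with the secondary term in \cite[Theorem 3.2]{La1}. The quantity $\Delta_2$, which comes from the fourth cumulants of $X$, matters only when $r$ is close to $N$. We first record some facts about the chi-square distribution.

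\begin{lem}\label{Lchi}
For $y>0$ and $0\leq k\leq2$ we have
\begin{equation}\label{chi}
(y+r)f(y)\left(1+\frac{|y-r|}{\sqrt r}\right)^k\ll\sqrt r\,z^{k+1}T(y).
\end{equation}
Moreover, $e^{-Cz^2}\ll T(y)\ll z^{-2}$ and $G(y)\ll z^2T(y)$. If $z\geq4$, then $G(y)\gg z^2T(y)$.
\end{lem}

\begin{proof}
If $y\leq r$, then $T(y)\gg1$ and $f(y)\ll r^{-1/2}e^{-(y-r)^2/(4r)}$ by Stirling's formula, which gives \eqref{chi}. If $y>r$, write
$$T(y)=yf(y)\int_0^\infty\exp\left(-\frac{y-r}2u-\frac y2(e^u-1-u)\right)du.$$
The integrand is $\gg1$ for $u\leq1/(z\sqrt r)$, and \eqref{chi} follows again. The integral is at most $2/(y-r)$, which gives the lower bound for $G$. The upper bound for $G$ is the case $k=1$ of \eqref{chi}. The lower bound for $T$ follows on integrating $f/T\ll z/\sqrt r$ from $r$ to $y$, and the upper bound is Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
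By Lemma \ref{Lcov}, we always have $\Delta\ll\delta$. The same lemma provides one tuple with $\Delta\leq-c\delta_2$, and another with $\Delta\geq c\delta_1-C\delta_2$. Hence $\max_\va|\Delta|\asymp\delta$. If $c_0$ is small enough, Theorem \ref{Texp} and Lemma \ref{Lchi} now give \eqref{rel}, together with the matching lower bound for $z\geq4$.

Taking $z=4$, where $T(y)\gg1$, we obtain the lower bound in \eqref{abs}. When $\delta z^2\leq c_0$, the upper bound follows from \eqref{rel}, because $z^2T(y)\ll1$. At the point where $\delta z^2=c_0$ both tails are $O(\delta)$, and by monotonicity they remain so for all larger $y$.
\end{proof}

We prove Theorem \ref{Texp} by different methods for small and for large $r$. For small $r$ we use the following special case of a theorem of A.~Yu.~Zaitsev.

\begin{lem}[Theorem 1.1 of \cite{Za}]\label{LZ}
Let $S$ be a finite sum of independent centred random vectors in $\R^r$, each of norm at most $\tau$, and let $S'$ be a centred Gaussian vector with the same covariance matrix. If $E$ is a Borel set and $E^\epsilon$ is its $\epsilon$-neighbourhood, then
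$$\pr(S\in E)\leq\pr(S'\in E^\epsilon)+Cr^{5/2}\exp\left(-\frac{c\,\epsilon}{r^{5/2}\tau}\right),$$
and the same holds with $S$ and $S'$ interchanged.
\end{lem}

For large $r$ we evaluate the expectation in Lemma \ref{LHS} by concentration of measure.

\begin{pro}\label{Pmgf}
Let $r>q^{1/20}$ and $\tau=\ell^{10}$. For complex $|w|\leq\tau/\sqrt r$,
$$\ex e^{w(\|\xi\|^2-r)/2}=\exp\left(\tfrac14w^2r(1+\Delta)+O(r^{-1/6})\right).$$
\end{pro}

\begin{proof}
We have $\det(I-w\Sigma)^{-1/2}=\exp\big(\frac12wr+\frac14w^2r(1+\Delta_1)+O(r|w|^3)\big)$. By Lemma \ref{LHS}, it therefore suffices to show that
\begin{equation}\label{EPi}
\ex\Pi=\exp\left(-\tfrac14w^2r\Delta_2+O(r^{-1/6})\right).
\end{equation}
The function $\nu(\vt)=(\sum_\gamma\omega_\gamma(\vt)^2)^{1/4}$ is a seminorm on $\R^r$. Since $|P_\vt(\chi)|^2\leq r\|\vt\|^2$, \eqref{omega} and \eqref{kappa} give $\nu(\vt)\leq\|\vt\|$. Recall that a $1$-Lipschitz function of $\vg$ differs from its mean by more than $t$ with probability at most $2e^{-t^2/2}$ \cite[Theorem 5.6]{BLM}. As $\ex\nu(\vg)^4=r\Delta_2\leq r$, it follows that $\ex\nu(\vg)=(r\Delta_2)^{1/4}+O(1)$.

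Let $\mathcal{E}$ be the event that $|\nu(\vg)-(r\Delta_2)^{1/4}|\leq r^{1/20}$ and that, for every $\chi$,
$$|P_\vg(\chi)|\leq r^{11/20},\qquad|P_{\vh-\vg}(\chi)|\leq|w|r^{11/20}.$$
The real and imaginary parts of $P_\vg(\chi)$ and $P_{\vh-\vg}(\chi)$ are centred Gaussians, with variances $O(r)$ and $O(|w|^2r)$ respectively. Hence $\pr(\mathcal{E}^c)\ll N\exp(-cr^{1/10})$. On $\mathcal{E}$, both $\omega_\gamma(\vg)$ and $\omega_\gamma(\vh)$ are $O(r^{11/10}\kappa_\gamma)$, and their difference is $O(|w|r^{11/10}\kappa_\gamma)$. By \eqref{kappa}, we then have $|w\omega_\gamma(\vh)|\leq1/2$, and
\begin{gather*}
\sum_\gamma|w\omega_\gamma(\vh)|^3\ll\tau^3r^{-1/5},\qquad w^2\sum_\gamma\big(\omega_\gamma(\vh)^2-\omega_\gamma(\vg)^2\big)\ll\tau^3r^{-3/10},\\
w^2\big(\nu(\vg)^4-r\Delta_2\big)\ll\tau^2r^{-1/5}.
\end{gather*}
By \eqref{B}, we conclude that $\Pi=\exp(-\frac14w^2r\Delta_2+O(r^{-1/6}))$ on $\mathcal{E}$.

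This main term has modulus between $e^{-\tau^2}$ and $e^{\tau^2}$. By the Cauchy--Schwarz inequality, \eqref{EPi} will follow once we know that $\ex|\Pi|^2\leq e^{C\tau^2}$. Let $\nu_1=\nu(\re\vh)+\nu(\im\vh)$. This is a $4$-Lipschitz function of $\vg$, and $\ex\nu_1^4\ll r^2\sum_\gamma\kappa_\gamma^2\leq r$. By \eqref{omega} and \eqref{B},
$$\log|\Pi|\leq C\min\left(\frac{\tau^2\nu_1^4}r,\frac{\tau\|\vg\|^2}{\sqrt r}\right).$$
Where $\nu_1\leq2\ex\nu_1$, this is $O(\tau^2)$. Where $\|\vg\|^2>4r$, we have $|\Pi|^2\leq e^{\|\vg\|^2/8}\leq e^{\|\vg\|^2/4-r/2}$, and the last expression has mean $(2/e)^{r/2}$. In the remaining region, bounding the minimum by the geometric mean gives
$$\log|\Pi|\leq C\tau^{3/2}r^{-1/4}(\nu_1-\ex\nu_1)^2.$$
The coefficient tends to $0$, so by concentration this region contributes $O(1)$ to $\ex|\Pi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texp}]
Since $\delta\geq\ell^{-2}$, we have $z\leq\ell$, and errors of size $\ell^{-3}T(y)$ are acceptable. By Lemma \ref{Lchi}, so are errors of size $\exp(-q^{1/20})$. Set $T=1$ and $G=0$ on $(-\infty,0]$. From \eqref{chi} we have $T'\ll zT/\sqrt r$ and $G'\ll z^3T/\sqrt r$. Thus changing $y$ by $O(\sqrt r\,q^{-1/5})$ changes $T(y)$ and $G(y)$ by only $O(q^{-1/6}T(y))$. By Lemma \ref{Lshift}, we may therefore replace $Q$ by $\|\xi\|^2$.

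\smallskip
\noindent\emph{Case 1: $r\leq q^{1/20}$.} The independent summands of $\xi$ have norm $O(\sqrt{r/q})$. Apply Lemma \ref{LZ} to the partial sums with $\epsilon=q^{-1/4}$, and pass to the limit. At the cost of changing $\sqrt y$ by $O(q^{-1/4})$, and of an error $O(\exp(-cq^{1/10}))$, we may replace $\|\xi\|^2$ by
$$\sum_j(1+\epsilon_j)g_j^2=\|\vg\|^2(1+\rho),\qquad\rho:=\frac1{\|\vg\|^2}\sum_j\epsilon_jg_j^2.$$
Both costs are acceptable. The variable $\rho$ is independent of $\|\vg\|$, and $-1<\rho\leq1/2$ almost surely. Computing the first two moments of $\sum\epsilon_jg_j^2$, we find that $\ex\rho=0$ and $\ex\rho^2=2\Delta_1/(r+2)$. By Jensen's inequality, if $|t|\sqrt{r\Delta_1}\leq1/4$ then
$$\ex e^{tr\rho}\leq\ex e^{t\|\vg\|^2\rho}=\prod_j(1-2t\epsilon_j)^{-1/2}\leq e^{2t^2r\Delta_1}.$$
In particular,
\begin{equation}\label{subexp}
\ex\exp\big(c|\rho|\sqrt{r/\delta}\big)\ll1.
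\end{equation}

The probability to be estimated is $\ex\Theta(\rho)$, where $\Theta(x)=T(y/(1+x))$. We have $\Theta'(0)=yf(y)$ and $\Theta''(0)=(r+2)G(y)$. For $|x|\leq1/2$ and $y_1=y/(1+x)$,
$$\Theta'''(x)\ll y_1f(y_1)\big(r+(y_1-r)^2\big)\ll(z\sqrt r)^3e^{3z\sqrt r|x|}T(y).$$
Let us justify the second bound. If $y\leq r$, then $T(y)\gg1$, and the middle expression is $O(r^{3/2})$ by Stirling's formula. If $y>r$, we use \eqref{chi} together with the inequalities $|y_1-r|\leq2z\sqrt r\,e^{\sqrt r|x|}$ and $y_1f(y_1)\leq yf(y)e^{z\sqrt r|x|}$. The latter holds because $\log(yf(y))$ is a concave function of $\log y$, with slope $(r-y)/2$. Hence
$$\Theta(\rho)=T(y)+yf(y)\rho+\frac{r+2}2G(y)\rho^2+O\left((z\sqrt r|\rho|)^3e^{3z\sqrt r|\rho|}T(y)\right).$$
This also holds for $\rho<-1/2$, since then $\Theta(\rho)\leq T(y)$ and the error term dominates all the others. Taking expectations and using \eqref{subexp}, we obtain \eqref{exp} with $\Delta_1$ in place of $\Delta$. This suffices, because $\Delta_2\ll q^{-1/2}$ in this case.

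\smallskip
\noindent\emph{Case 2: $r>q^{1/20}$.} Let $Z=(\|\xi\|^2-r)/\sqrt{2r(1+\Delta)}$, let $\Phi$ be the standard normal distribution function, and put $\overline\Phi=1-\Phi$. By Proposition \ref{Pmgf},
$$\ex e^{\zeta Z}=e^{\zeta^2/2}\big(1+O(r^{-1/6})\big)\qquad(\zeta\in\mathbb{C},\ |\zeta|\leq\ell^9).$$
For $0\leq\alpha\leq2\ell$, let $\Phi_\alpha$ be the distribution function of $Z-\alpha$ under the probability measure with density $e^{\alpha Z}/\ex e^{\alpha Z}$. For $|t|\leq\ell^8$ its characteristic function is $e^{-t^2/2}(1+O(\min(1,|t|)r^{-1/6}))$; the factor $|t|$ comes from Cauchy's estimate for the derivative. Esseen's smoothing inequality \cite[XVI.3]{Fe} gives $\sup|\Phi_\alpha-\Phi|\ll\ell^{-8}$. Since $\int_0^\infty e^{-\alpha t}d\Phi(t)=e^{\alpha^2/2}\overline\Phi(\alpha)\asymp1/(1+\alpha)$, we deduce that
$$\pr(Z>\alpha)=e^{-\alpha^2}\ex e^{\alpha Z}\int_0^\infty e^{-\alpha t}d\Phi_\alpha(t)=\overline\Phi(\alpha)\big(1+O(\ell^{-7})\big).$$
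The final estimate also holds for $\alpha<0$, by the bound for $\Phi_0-\Phi$. The same argument applies to $(\|\vg\|^2-r)/\sqrt{2r}$.

Now take $\alpha=(y-r)/\sqrt{2r}$. Up to factors $1+O(\ell^{-7})$, the tail $T(y)$ equals $\overline\Phi(\alpha)$, and $\pr(\|\xi\|^2>y)$ equals
$$\overline\Phi\left(\frac\alpha{\sqrt{1+\Delta}}\right)=\overline\Phi(\alpha)+\frac\Delta2\alpha\Phi'(\alpha)+O\big(\delta^2z^4\,\overline\Phi(\alpha)\big).$$
Finally, $G(y)=\frac12\alpha\Phi'(\alpha)+O(\ell^{-7}\overline\Phi(\alpha))$. This follows from Stirling's formula if $|\alpha|\leq2\ell$, while for $\alpha<-2\ell$ both $G(y)$ and $\alpha\Phi'(\alpha)$ are absorbed by the error term. This proves \eqref{exp}.
\end{proof}

\section{Deviations up to $\phi(q)\log q$: Proof of Theorem 2}

We pass from Laplace transforms to tails by means of two standard lemmas. The first is a form of Cram\'er's method, and is close to the saddle-point argument of \cite[Section 4]{La1}.

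\begin{lem}\label{Ltilt}
Let $Z$ be a real random variable, and let $s,J>0$ and $0<b<1$. Suppose that $\Psi$ is twice differentiable and that, for $|t-s|\leq bs$,
$$bJ\leq s^2\Psi''(t)\leq J/b,\qquad|\log\ex e^{tZ}-\Psi(t)|\leq\eta J,$$
where $1/J\leq\eta\leq b^3/32$. If $V=\Psi'(s)$, then
$$\log\pr(Z>V)=\Psi(s)-sV+O_b(\sqrt\eta J).$$
\end{lem}

\begin{proof}
The upper bound is Markov's inequality. Put $\epsilon=\sqrt{8\eta/b}$, $t=(1+\epsilon)s$, $s'=(1+2\epsilon)s$ and $V'=\Psi'(s')$. At the point $t$, the tangents to $\Psi$ at $s$ and at $s'$ both lie at least $4\eta J$ below $\Psi$. Hence
$$\ex\big(e^{tZ}1_{Z\notin(V,V')}\big)\leq e^{(t-s)V}\ex e^{sZ}+e^{(t-s')V'}\ex e^{s'Z}\leq2e^{\Psi(t)-3\eta J}\leq\tfrac12\ex e^{tZ}.$$
It follows that $\pr(Z>V)\geq\frac12\exp(\Psi(t)-tV'-\eta J)$. By convexity $\Psi(t)-tV\geq\Psi(s)-sV$, and $t(V'-V)\ll_b\epsilon J$.
\end{proof}

\begin{lem}\label{Lnet}
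Let $K^+(s)=\max_{\|\vu\|=1}K(s\vu)$. For $s,V>0$ and $0<\epsilon<1$,
$$\log\pr(\|X\|>V)\leq K^+(s)-sV+\epsilon sV+s\|\ex X\|+r\log(3/\epsilon).$$
\end{lem}

\begin{proof}
The unit sphere has an $\epsilon$-net of at most $(3/\epsilon)^r$ points. If $\|X\|>V$, then $\langle\vu,X\rangle>(1-\epsilon)V$ for some point $\vu$ of the net. Apply Markov's inequality to each $e^{s\langle\vu,X\rangle}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $y=\lambda^2$. Passing to subsequences, we may suppose that $y/r$ either tends to infinity or stays bounded. In part (ii) we have $y\asymp N\ell$, so only the first alternative occurs.

Suppose first that $y/r\to\infty$. For a unit vector $\vu$, the numbers $|P_\vu(\chi)|^2$ have mean $1$. By \eqref{K}, \eqref{ksmall} and the concavity of $F(\sqrt x)$,
$$K(t\vu)\leq\ell\sum_{\chi\bmod q}F(t|P_\vu(\chi)|)+O(t^2N\log\ell)\leq\Va F(t)+O(t^2N\log\ell).$$
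If $\vu$ is a coordinate vector, then $|P_\vu(\chi)|=1$ for all $\chi$, and Lemma \ref{Lcov} shows that $K(t\vu)=\Va F(t)+O(t^2N\log\ell)$.

By Lemma \ref{Lk}, $F'$ is unbounded, so we may define $s$ by $F'(s)=V/\Va$. Since $v\ll1$, we have $s\asymp V/\Va$ and $J:=s^2\Va\asymp y$. Also $s\|\ex X\|=o(\sqrt{ry})=o(y)$. For a lower bound, apply Lemma \ref{Ltilt} to $Z=X_1$, with $\Psi=\Va F$ and $\eta=o(1)$. For an upper bound, apply Lemma \ref{Lnet} with $\epsilon=r/y$. Together they give
$$-\log\mq(\|\vx\|>V)=\Va\,F^*\left(\frac V{\Va}\right)+o(y).$$
The function $F^*$ is continuous and positive on $(0,\infty)$, and $F^*(v)\sim v^2/2$ as $v\to0$. Both (i) and (ii) follow in this case.

Now suppose that $y\leq Ar$ for a constant $A$, on which the implied constants may depend, and that $z\to\infty$. Let $0<w\leq1-1/(2A)$. Since $\sum\epsilon_j=0$ and $-1\leq\epsilon_j\leq o(1)$,
$$\log\det(I-w\Sigma)=r\log(1-w)+O(w^2r\Delta_1).$$
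In Lemma \ref{LHS} we have $0<\Pi\leq1$, and by Jensen's inequality and \eqref{kappa},
$$0\leq-\log\ex\Pi\leq-\ex\log\Pi\ll w^2\sum_\gamma\ex\,\omega_\gamma(\vh)^2\ll w^2r\delta_2.$$
Thus $Z=(\|\xi\|^2-r)/2$ satisfies
$$\log\ex e^{wZ}=\Psi(w)+O(\delta rw^2),\qquad\Psi(w):=-\frac r2\big(w+\log(1-w)\big).$$
Apply Lemma \ref{Ltilt} with $s=1-r/y$, $J=rs^2\asymp z^2$, and $b$ small in terms of $A$. Since $\Psi'(s)=(y-r)/2$, we obtain
\begin{equation}\label{centred}
-\log\pr(\|\xi\|^2>y)\sim\frac12\left(y-r-r\log\frac yr\right).
\end{equation}
The right side is $\asymp z^2$, and it changes by $o(z^2)$ when $y$ is changed by $z\sqrt r\,q^{-1/4}$. By Lemma \ref{Lshift}, we may therefore replace $\|\xi\|^2$ by $Q$. This completes the proof.
\end{proof}

\section{The doubly exponential range: Proof of Theorems 3 and 4}

For a unit vector $\vu$ we write $m_\chi=|P_\vu(\chi)|$. Since $\sum_\chi m_\chi^2=N$, we have
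\begin{equation}\label{flat}
\frac12\sum_{\chi\bmod q}(m_\chi-1)^2=N-M(\vu)-m_{\chi_0}.
\end{equation}
Thus $M(\vu)$ can be close to $N$ only if $|P_\vu|$ is nearly constant.

\begin{lem}\label{LM}
We have
$$N-1+\frac1{8N}\leq M\leq\min\left(\sqrt{N(N-1)},\ N-1+\frac{2r^3}N\right),$$
and $M=\sqrt{N(N-1)}$ if $r=N$.
\end{lem}

\begin{proof}
The bound $\sqrt{N(N-1)}$ is the Cauchy--Schwarz inequality. If $r=N$, it is attained when $\vu$ is proportional to $(N-1,-1,\dots,-1)$.

Let $d_\chi=m_\chi^2-1$. This is a linear combination of at most $r^2$ of the functions $\chi\mapsto\chi(a)$, and $m_\chi\leq\sqrt r$. Hence
$$d_{\chi_0}^2\leq\frac{r^2}N\sum_\chi d_\chi^2\leq\frac{4r^3}N\sum_\chi(m_\chi-1)^2.$$
By \eqref{flat}, $M(\vu)-(N-1)\leq|d_{\chi_0}|-Nd_{\chi_0}^2/(8r^3)\leq2r^3/N$.

For the lower bound, let $\epsilon=1/(2N)$, and take $\vu=(u_1,u_2,0,\dots,0)$ with $2u_1u_2=-\epsilon$. Then $d_\chi=-\epsilon\,\re\chi(a_2/a_1)$ and $m_\chi\geq1+d_\chi/2-d_\chi^2/2$. Summing over $\chi\neq\chi_0$ gives $M(\vu)\geq N-1+\epsilon/2-N\epsilon^2/2$.
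\end{proof}

The conductors $q_\chi$ vary, so one might hope to increase $K(s\vu)$ by making $m_\chi$ larger on the characters of large conductor. The next result shows that the gain is negligible. Put
$$\psi(s)=\frac s{2\pi}\left(\log^2s+2(\beta+c_1)\log s+2c_2\beta\right).$$

\begin{pro}\label{Plarge}
Let $q$ and $s$ be large, and put $J=Ns\log qs$ and $\eta=(\log^2\ell)/\ell+s^{-1/2}$. If $\|\vu\|=1$ and $M(\vu)\geq N-1$, then $K(s\vu)=M(\vu)\psi(s)+O(\eta J)$. Moreover, $K^+(s)=M\psi(s)+O(\eta J)$.
\end{pro}

\begin{proof}
Let $\vu$ be any unit vector, and put $\theta=1-M(\vu)/N$ and $e_\chi=\log q_\chi-\beta$. All sums in this proof are over $\chi\neq\chi_0$. By \eqref{K} and \eqref{klarge},
\begin{align*}
K(s\vu)=M(\vu)\psi(s)&+\frac s{2\pi}\sum m_\chi\log^2m_\chi+\frac s\pi\sum(\log s+\beta+c_1+e_\chi)m_\chi\log m_\chi\\
&+\frac s\pi(\log s+c_2)\sum e_\chi m_\chi+O(\eta J).
\end{align*}
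Lemma \ref{LM} gives $\theta\geq1/(2N)$, so $\sum(m_\chi-1)=1-N\theta\ll N\theta$. By \eqref{flat}, $\sum(m_\chi-1)^2\leq2N\theta$. By \eqref{cond} and the Cauchy--Schwarz inequality, both $\sum e_\chi=\beta$ and $\sum e_\chi(m_\chi-1)$ are $O(N\sqrt\theta\log\ell)$. Furthermore $|e_\chi|\leq\ell$, and for all $m\geq0$
$$m\log^2m\leq(m-1)^2,\qquad0\leq m\log m-(m-1)\leq(m-1)^2.$$
Combining these estimates, we get
$$K(s\vu)=M(\vu)\psi(s)+O\left(Ns\big(\theta\log qs+\sqrt\theta\,\log\ell\,\log s\big)+\eta J\right).$$
If $\theta\leq1/N$, the error is $O(\eta J)$. This proves the first assertion, and also the lower bound for $K^+(s)$.

In general $\theta\leq\theta'+1/N$, where $\theta'=(M-M(\vu))/N\geq0$. Since $\psi(s)\geq\frac1{10}s\log s\log qs$, it follows that
$$K(s\vu)-M\psi(s)\leq Ns\left(-\frac{\theta'}{10}\log s\,\log qs+C\theta'\log qs+C\sqrt{\theta'}\,\log\ell\,\log s\right)+O(\eta J).$$
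For large $s$ the expression in parentheses is at most $-\frac1{20}\theta'\log^2s+C\sqrt{\theta'}\log\ell\log s$, and hence at most $5C^2\log^2\ell$. As $Ns\log^2\ell\leq\eta J$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $L=\beta+A_0-\log\pi$. A direct computation gives
\begin{gather*}
2\pi\psi'(s)=(\log s+L)^2-(\beta-\log8\pi)^2+O(1),\\
\psi''(s)=\frac{\log s+L}{\pi s},\qquad s\psi'(s)-\psi(s)=\frac s\pi(\log s+L-1).
\end{gather*}
Define $s>1$ by $M\psi'(s)=V$. Since $V/(N\ell)$ is large, so is $s$, and $V\asymp N\log s\log qs$. In particular $s^{-1/4}\ll1/\log^2s\ll N\ell/V$. The first formula above gives $\log s+L=W+O(1/\ell)$, and the third then gives
\begin{equation}\label{legendre}
sV-M\psi(s)=MWe^{W-\beta-A_0}\big(1+O(1/\ell)\big)\asymp J,
\end{equation}
with $J$ and $\eta$ as in Proposition \ref{Plarge}.

Note that $s\|\ex X\|\ll Jq^{-1/3}$ and $V+r\log3s\ll J/\sqrt s$. By Proposition \ref{Plarge} and Lemma \ref{Lnet} with $\epsilon=1/s$,
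$$\log\mq(\|\vx\|>V)\leq M\psi(s)-sV+O(\eta J).$$
Now choose a unit vector $\vu$ with $M(\vu)=M$. By Proposition \ref{Plarge}, Lemma \ref{Ltilt} applies to $Z=\langle\vu,X\rangle$ and $\Psi=M\psi$, with an absolute constant $b$ and with $C\eta$ in place of $\eta$. Since $\|X\|\geq Z$, it gives
$$\log\mq(\|\vx\|>V)\geq M\psi(s)-sV-O(\sqrt\eta J).$$
As $\sqrt\eta\ll(\log\ell)/\sqrt\ell+N\ell/V$, the formula for the Euclidean norm follows from \eqref{legendre}.

For the maximum norm, note that $M(\vu)=N-1$ when $\pm\vu$ is a coordinate vector. Lemma \ref{Ltilt} therefore gives the stated formula, with $N-1$ in place of $M$, for each of the $2r$ probabilities $\pr(\pm X_j>V)$. The tail $\mq(|\vx|_\infty>V)$ lies between the largest of these and their sum, and $\log2r\ll\eta J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Implied constants may now depend on $q$. By \eqref{K} and \eqref{klarge}, uniformly for $\|\vu\|=1$ and $s\geq2$,
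$$K(s\vu)=\frac s{2\pi}\Big(M(\vu)\log^2s+2\big(D(\vu)+c_1M(\vu)\big)\log s\Big)+O(s).$$
Put $\Psi(s)=\frac{Ms}{2\pi}(\log^2s+2(\beta_\va+c_1)\log s)$. If $\vu_0$ attains the maximum that defines $\beta_\va$, then $K(s\vu_0)=\Psi(s)+O(s)$. Let $\vu_s$ be a unit vector maximizing $K(s\vu)$. Comparison with $\vu_0$ shows that $M(\vu_s)\to M$ as $s\to\infty$. By continuity and compactness, $\limsup D(\vu_s)\leq M\beta_\va$. Therefore $K^+(s)=\Psi(s)+o(s\log s)$.

Define $s$ by $\Psi'(s)=V$, so that
$$\log s+\beta_\va+A_0-\log\pi=\sqrt{2\pi V/M}+o(1).$$
Apply Lemma \ref{Lnet} with $\epsilon=1/s$, and Lemma \ref{Ltilt} with $Z=\langle\vu_0,X\rangle$ and $J=s\log s$. They give
$$-\log\mq(\|\vx\|>V)=sV-\Psi(s)+o(s\log s)\sim\frac M\pi s\log s.$$
Substituting the value of $s$ completes the proof.
\end{proof}

\end{document}
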